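# Optimal Bernstein inequalities for scalar and matrix functions of Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Tropp's subadditivity inequality for matrix cumulant generating functions from independent variables to Markov chains with an absolute spectral gap. This gives a Bernstein inequality with prefactor $d$, variance parameter $\|\sum_j\mathbb EF_j^2\|$, and optimal constants for every value of the gap. It sharpens the main theorem of Jiang, Sun and Fan and answers a question of Neeman, Shi and Ward. For a time-independent function we find the exact worst-case exponential rate, and we remove the reversibility assumption from the bound in terms of the right spectral gap.

## 1. Setting and previous results

Let $X_1,\dots,X_n$ be a Markov chain on a general state space. Fix $\lambda\in[0,1)$ and put
$$\gamma=1-\lambda,\qquad \alpha=\frac{1+\lambda}{1-\lambda},\qquad \beta=\frac{1+4\lambda+\lambda^2}{3(1-\lambda^2)},\qquad z_\lambda=\log\frac1\lambda\in(0,\infty].$$
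For $x<z_\lambda$ let
$$\phi(x)=\frac{\gamma(e^x-1)}{1-\lambda e^x},\qquad \psi(x)=\phi(x)-x.$$

We consider two hypotheses. Neither requires reversibility.

**(A) Absolute gap.** For $j<n$ and every centred square-integrable $f(X_{j+1})$,
$$\|\mathbb E[f(X_{j+1})\mid X_j]\|_{L^2}\le\lambda\|f(X_{j+1})\|_{L^2}.$$
The chain need not be stationary or time-homogeneous.

**(R) Right gap.** The chain is stationary with kernel $P$ and invariant law $\pi$, and $\langle f,Pf\rangle_\pi\le\lambda\|f\|_\pi^2$ for all real centred $f\in L^2(\pi)$.

For stationary chains, (A) implies (R).

Throughout, $F_j=F_j(X_j)$ are bounded $d\times d$ Hermitian random matrices and $S=\sum_jF_j$. We write $\|\cdot\|$ for the operator norm and $\preceq$ for the semidefinite order. For centred summands put
$$V=\sum_j\mathbb EF_j^2,\qquad v=\|V\|,\qquad w=\sum_j\|\mathbb EF_j^2\|.$$
We assume $v>0$. In the results recalled next, the summands are centred and $\|F_j\|\le c$.

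**Scalars.** Improving on Lezaud [10] and Paulin [15], Jiang, Sun and Fan [6, Theorem 1] proved for stationary chains satisfying (A) that
$$\mathbb P(S\ge t)\le\exp\Big(-\frac{t^2/2}{\alpha v+5ct/(1-\lambda)}\Big).\tag{1}$$
The coefficient $\alpha$ is optimal. At $\lambda=0$ they recover the classical $1/3$ in place of $5$.

**Matrices.** Following Garg, Lee, Song and Srivastava [4], Neeman, Shi and Ward [14] proved for real symmetric summands and the same chains that
$$\mathbb P(\lambda_{\max}(S)\ge t)\le d^{2-\pi/4}\exp\Big(-\frac{\pi^2t^2/32}{\alpha w+8ct/(\pi\gamma)}\Big).$$
For $d=1$, their intermediate product estimate is the case $d=1$ of
$$\mathbb E\operatorname{tr}e^{\theta S}\le d\exp\big(\psi(\theta c)\,w/c^2\big),\qquad 0\le\theta c<z_\lambda.\tag{2}$$
In 2026 Song combined their method with the trace inequality of [16] to obtain the sharp matrix Hoeffding bound with prefactor $d$; we rely on the account in [7, §3]. The same combination gives (2) for all $d$, so we regard (2) as known.

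These bounds use $w$, whereas Tropp's inequality for independent matrices [17] uses $v$. The ratio $w/v$ can equal $d$, for example when the summands are supported on the $d$ diagonal entries in turn. Improving this variance parameter is posed as an open problem in [14]. Matrix bounds with other dependence assumptions or other variance parameters appear in [20, 21].

**The right gap.** For a time-independent scalar function of a *reversible* chain, [6, Theorem 2] proves (1) under (R). Nonreversible versions had been asserted in [3] and in an earlier version of [6], but Huang and Li [5] pointed out a gap in the proof. Kachaiev [7, §4] lists the validity of this refinement as open. Under a hypothesis weaker than (R), Zhu [22], improving [5], obtained a scalar bound that gives $4\exp(-\gamma t^2/(160(v+ct)))$ in our setting.

## 2. New results

For $y\ge0$ we have $\phi^{-1}(y)=\log\frac{\gamma+y}{\gamma+\lambda y}\in[0,y]$.

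**Theorem 1 (trace inequality).** Assume (A), and let $F_j\preceq zI$ for some $z<z_\lambda$. Let $\Psi_j\succeq0$ be deterministic matrices with $\mathbb E\phi(F_j)\preceq\Psi_j$. Then for every Hermitian $H$,
$$\mathbb E\operatorname{tr}\exp\Big(H+\sum_jF_j\Big)\le\operatorname{tr}\exp\Big(H+\sum_j\phi^{-1}(\Psi_j)\Big).$$

For centred summands one may take $\Psi_j=\mathbb E\phi(F_j)$. At $\lambda=0$ this gives $\phi^{-1}(\Psi_j)=\log\mathbb Ee^{F_j}$, which is exactly Tropp's inequality [17, Lemma 3.4].

For $u\ge0$ let $h(u)=\sup_{0\le z<z_\lambda}(zu-\psi(z))$.

**Theorem 2 (Bennett and Bernstein).** Assume (A), $\mathbb EF_j=0$ and $F_j\preceq cI$. For $0\le\theta c<z_\lambda$ and Hermitian $H$,
$$\mathbb E\operatorname{tr}e^{H+\theta S}\le\operatorname{tr}\exp\big(H+\psi(\theta c)V/c^2\big).\tag{3}$$
With $d_*=\min\{d,\,4\operatorname{tr}V/v\}$, for all $t>0$,
$$\mathbb P(\lambda_{\max}(S)\ge t)\le d_*\exp\Big(-\frac v{c^2}h\Big(\frac{ct}v\Big)\Big)\le d_*\exp\Big(-\frac{t^2/2}{\alpha v+\beta ct}\Big).\tag{4}$$

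Since $1/3\le(1-\lambda)\beta<1$, the linear coefficient in (1) is reduced by a factor between $5$ and $15$. Compared with (2), $w$ is replaced by $v$, the dimension can be replaced by an intrinsic dimension, and only an upper bound on the summands enters.

For time-independent functions we can identify the extremal chain. Given $c,\sigma>0$, let $\xi$ be the centred variable with values $c$ and $-\sigma^2/c$. Its variance is $\sigma^2$. The *two-state chain* starts from the law of $\xi$. At each step it stays put with probability $\lambda$ and is otherwise resampled from that law. For $\theta\ge0$, define $\Lambda=\Lambda_\sigma(\theta)$ by
$$\mathbb E\phi(\theta\xi-\Lambda)=0,\qquad \Lambda>\theta c-z_\lambda.\tag{5}$$
On this range the expectation decreases continuously from $+\infty$ to $-\gamma$, so there is exactly one solution.

**Theorem 3 (exact rate and right gap).** Let the chain be stationary, and let $F_j=F(X_j)$ with $\pi(F)=0$, $F\preceq cI$ and $\|\pi(F^2)\|=\sigma^2$. Then
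$$\mathbb E\operatorname{tr}e^{\theta S}\le d\,e^{n\Lambda_\sigma(\theta)}\tag{6}$$
holds for all $\theta\ge0$, and (4) holds with $d$ in place of $d_*$, in each of these cases:

- (A) holds;
- (R) holds and $d=1$;
- (R) holds and $\lambda\ge1/7$.

If (R) holds with $d\ge2$ and $\lambda<1/7$, the same conclusions hold for $\theta c\le\log7$ and $t\le6v/c$, respectively.

We do not know whether the last restriction is needed. Since $\lambda$ is only an upper bound, one can always replace it by $\max\{\lambda,1/7\}$.

**Theorem 4 (optimality).** Fix $\lambda\in[0,1)$, and let $S$ be the sum of $n$ successive states of the two-state chain.

1. We have $n^{-1}\log\mathbb Ee^{\theta S}\to\Lambda_\sigma(\theta)$. Thus the exponent in (6) is optimal for all $c,\sigma,\theta$.
2. For $0\le\theta c<z_\lambda$, we have $\Lambda_\sigma(\theta)/\sigma^2\to\psi(\theta c)/c^2$ as $\sigma\to0$. Thus $\psi$ cannot be lowered at any point in (3).
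3. Suppose $K,a>0$ and $b\ge0$ are such that $\mathbb P(S\ge t)\le K\exp\big(-\frac{t^2/2}{av+bct}\big)$ for all $n$, $t>0$ and $0<\sigma\le c$. Then $a\ge\alpha$, and if $a=\alpha$ then $b\ge\beta$.

## 3. Tools

The expansion $\phi(x)=\gamma^2\sum_{k\ge1}\lambda^{k-1}(e^{kx}-1)$ shows that all derivatives of $\phi$ are positive and that $\phi\circ\log$ is convex. Also $\phi(0)=0$, $\phi'(0)=1$, and
$$\phi(x)\ge e^x-1\ge x,\qquad \frac1{e^{-x}-\lambda}=\frac{\gamma+\phi(x)}{\gamma^2}.\tag{7}$$

Complex matrices carry the inner product $\langle Y,Z\rangle=\operatorname{tr}Y^*Z$, with norm $\|\cdot\|_2$. Besides the monotonicity of $\operatorname{tr}\exp$, we use three published facts.

**(T1)** (Sutter, Berta and Tomamichel [16, Corollary 3.3] with $p=2$, followed by Jensen's inequality.) For Hermitian $H_1,\dots,H_m$,
$$\operatorname{tr}e^{H_1+\dots+H_m}\le\int_{\mathbb R}\big\|e^{\zeta H_1}\cdots e^{\zeta H_m}\big\|_2^2\,\nu(d\tau),\qquad\zeta=\frac{1+i\tau}2.$$
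Here $\nu(d\tau)=\frac\pi4\operatorname{sech}^2(\pi\tau/2)\,d\tau$ is a logistic law, with $\int e^{i\omega\tau}\nu(d\tau)=\omega/\sinh\omega$.

**(T2)** (Monotonicity of the geometric mean [8].) Suppose bounded operators on a Hilbert space satisfy $0\preceq A\preceq A'$, $0\preceq B\preceq B'$, $AB=BA$ and $A'B'=B'A'$. Then $(AB)^{1/2}\preceq(A'B')^{1/2}$.

**(T3)** The relative entropy $D(A\|B)=\operatorname{tr}A(\log A-\log B)$ is jointly convex on positive definite matrices [11]. It satisfies Klein's inequality $D(A\|B)\ge\operatorname{tr}A-\operatorname{tr}B$.

For Hermitian $A$, let $\mathsf L_A$ and $\mathsf R_A$ be left and right multiplication by $A$. Put $\hat A=(\mathsf L_A+\mathsf R_A)/2$ and $\check A=(\mathsf L_A-\mathsf R_A)/2$. These are commuting self-adjoint operators on matrices, and
$$e^{\zeta A}Ye^{\bar\zeta A}=e^{\hat A+i\tau\check A}Y.\tag{8}$$

## 4. Proof of Theorem 1

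We surround each random factor in (T1) by a deterministic matrix compensator, chosen so that the resulting transfer operator is a contraction. The factorization of the transition operator used below comes from the scalar theory [9, 12, 3, 7].

Let $\mathcal H_j$ be the Hilbert space of square-integrable matrix functions of $X_j$, with inner product $\mathbb E\langle Y,Z\rangle$. On each $\mathcal H_j$ define
$$QY=\mathbb EY+\sqrt\lambda\,(Y-\mathbb EY).$$
This positive operator commutes with every deterministic linear map on matrices. Put $B_j=\phi^{-1}(\Psi_j)\succeq0$.

**Lemma 5.** The operator $W_j=Qe^{-\hat B_j/2}e^{\hat F_j/2}$ is a contraction on $\mathcal H_j$.

*Proof.* Drop the index $j$. Put $A=e^{-F}-\lambda I\succ0$ and $N=\gamma^2(\gamma I+\Psi)^{-1}$. By (7), $\mathbb EA^{-1}\preceq N^{-1}$. The formula for $\phi^{-1}$ gives $\lambda I+N=e^{-B}$.

For $Y\in\mathcal H$ with mean $M$,
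$$0\le\mathbb E\|A^{1/2}Y-A^{-1/2}NM\|_2^2\le\mathbb E\langle Y,AY\rangle-\langle M,NM\rangle.$$
Since $e^{-B}\preceq I$, it follows that
$$\begin{aligned}\mathbb E\langle Y,e^{-F}Y\rangle&\ge\lambda\mathbb E\|Y-M\|_2^2+\langle M,e^{-B}M\rangle\\&\ge\lambda\mathbb E\langle Y-M,e^{-B}(Y-M)\rangle+\langle M,e^{-B}M\rangle.\end{aligned}$$
This says that $Q^2e^{-\mathsf L_B}\preceq e^{-\mathsf L_F}$ on $\mathcal H$. Applying it to $Y^*$ gives $Q^2e^{-\mathsf R_B}\preceq e^{-\mathsf R_F}$.

The two left sides commute, and so do the two right sides. Hence (T2) gives $Q^2e^{-\hat B}\preceq e^{-\hat F}$, which is equivalent to $W^*W\preceq I$. ∎

Apply (T1) to the ordered list
$$\tfrac H2,\ \ -\tfrac{B_1}2,F_1,-\tfrac{B_1}2,\ \ \dots,\ \ -\tfrac{B_n}2,F_n,-\tfrac{B_n}2,\ \ \tfrac H2.$$
With $E=e^{H/2}$, identity (8) gives
$$\operatorname{tr}\exp\Big(H+\sum_j(F_j-B_j)\Big)\le\int\langle E,\mathcal K_1\cdots\mathcal K_nE\rangle\,\nu(d\tau),\tag{9}$$
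where
$$\mathcal K_j=e^{-(\hat B_j+i\tau\check B_j)/2}\,e^{\hat F_j+i\tau\check F_j}\,e^{-(\hat B_j+i\tau\check B_j)/2}.$$
On $\mathcal H_j$ we have
$$Q\mathcal K_jQ=e^{-i\tau\check B_j/2}\,W_j\,e^{i\tau\check F_j}\,W_j^*\,e^{-i\tau\check B_j/2}.$$
The three exponentials are unitary, so $\|Q\mathcal K_jQ\|\le1$ for every $\tau$.

Let $P_j:\mathcal H_{j+1}\to\mathcal H_j$ be conditional expectation given $X_j$. It fixes constants. By (A), applied entrywise, it maps centred functions to centred functions with norm at most $\lambda$. Therefore $P_j=QC_jQ$ for a contraction $C_j$: take the identity on constants, and $P_j/\lambda$ on centred functions (or $0$ if $\lambda=0$).

By the Markov property and $QE=E$,
$$\begin{aligned}\mathbb E\langle E,\mathcal K_1\cdots\mathcal K_nE\rangle
&=\langle E,\mathcal K_1P_1\mathcal K_2\cdots P_{n-1}\mathcal K_nE\rangle_{\mathcal H_1}\\
&=\langle E,(Q\mathcal K_1Q)C_1\cdots C_{n-1}(Q\mathcal K_nQ)E\rangle_{\mathcal H_1}\\
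&\le\|E\|_2^2=\operatorname{tr}e^H.\end{aligned}$$
Take expectations in (9), and then replace $H$ by $H+\sum_jB_j$. This proves Theorem 1. ∎

## 5. Proof of Theorem 2

The function $\psi(x)/x^2=\int_0^1(1-s)\phi''(sx)\,ds$ is increasing. Hence, with $g=\psi(\theta c)/c^2$,
$$\phi(\theta F_j)\preceq\theta F_j+gF_j^2.$$
Apply Theorem 1 to $\theta F_j$ with $\Psi_j=g\,\mathbb EF_j^2$. Since $\phi^{-1}(\Psi_j)\preceq\Psi_j$, we obtain (3).

**The first tail bound.** Let $z=\theta c$ attain the supremum defining $h(ct/v)$, and put $\eta=\theta t-gv=vc^{-2}h(ct/v)$. Markov's inequality and (3) give $\mathbb P(\lambda_{\max}(S)\ge t)\le de^{-\eta}$.

For the other prefactor we use the argument of [13] and [19, Chapter 7]. The function $\chi(x)=e^x-1-x$ is nonnegative, and increasing on $[0,\infty)$. Since $\mathbb ES=0$,
$$\chi(\theta t)\,\mathbb P(\lambda_{\max}(S)\ge t)\le\mathbb E\operatorname{tr}e^{\theta S}-d\le\operatorname{tr}(e^{gV}-I)\le\frac{\operatorname{tr}V}ve^{gv}.$$
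If $\eta\ge1$, then $\theta t\ge1$, so $\chi(\theta t)\ge e^{\theta t}/4$. The probability is then at most $4(\operatorname{tr}V/v)e^{-\eta}$. If $\eta<1$, this bound exceeds one.

**The Bernstein form.** The maximizer $z$ in $h(u)$ satisfies
$$1+u=\phi'(z)=\frac{\gamma^2e^z}{(1-\lambda e^z)^2}.\tag{10}$$
At this point,
$$\phi''(z)=(1+u)\frac{1+\lambda e^z}{1-\lambda e^z},\qquad\Big(\frac{1+\lambda e^z}{1-\lambda e^z}\Big)^2=1+\frac{4\lambda(1+u)}{\gamma^2}=\alpha^2(1+\mu u),$$
where $\mu=1-\alpha^{-2}$. Since $h''(u)=1/\phi''(z)$, the arithmetic–geometric mean inequality with weights $\frac13,\frac16,\frac12$ gives
$$(\alpha h''(u))^{-1/3}=(1+u)^{1/3}(1+\mu u)^{1/6}\le1+\Big(\frac13+\frac\mu6\Big)u=1+\frac\beta\alpha u.\tag{11}$$
Thus $h''(u)\ge\alpha^2/(\alpha+\beta u)^3$, which is the second derivative of $u^2/(2(\alpha+\beta u))$. Both functions and their first derivatives vanish at $0$. Hence
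$$h(u)\ge\frac{u^2}{2(\alpha+\beta u)},$$
which completes the proof. ∎

The two sides of (11) agree to first order at $0$. For later use, this gives
$$h(u)=\frac{u^2}{2\alpha}-\frac{\beta u^3}{2\alpha^2}+O(u^4).\tag{12}$$

The offset $H$ also yields multiplicative bounds.

**Corollary 6 (matrix Chernoff).** Assume (A), $0\preceq F_j\preceq cI$, and $m_-I\preceq\mathbb ES\preceq m_+I$ with $m_\pm\ge0$. Then
$$\mathbb P\big(\lambda_{\max}(S)\ge(1+u)m_+\big)\le de^{-m_+h(u)/c}\qquad(u\ge0),$$
$$\mathbb P\big(\lambda_{\min}(S)\le(1-u)m_-\big)\le de^{-m_-h(u)/c}\qquad(0\le u\le1).$$

*Proof.* The summands $\pm(F_j-\mathbb EF_j)$ are at most $cI$ and have total variance at most $c\,\mathbb ES$. With $z=\theta c$ and $H=\pm\theta\mathbb ES$, (3) gives
$$\mathbb E\operatorname{tr}e^{\pm\theta S}\le\operatorname{tr}\exp\big((\psi(z)\pm z)\mathbb ES/c\big).$$
Take $z$ as in (10) and apply Markov's inequality. For the lower tail, note that $\psi(z)-z\le\psi(z)-uz\le0$. ∎

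## 6. The right gap

**Proposition 7.** Assume (R). Let $G$ be a bounded Hermitian function with $G\preceq zI$, $z<z_\lambda$, and $\pi(\phi(G))\preceq0$. Assume that $d=1$ or $z\le\log7$. Then
$$\mathbb E\operatorname{tr}\exp\Big(\sum_jG(X_j)\Big)\le d.$$

Hypothesis (R) controls only a quadratic form, so the product argument of Section 4 does not apply. We use entropy to reduce the problem to one transition, with the same function at both ends. The use of joint convexity to bound trace exponentials follows Tropp [18].

Write $(X,X')=(X_1,X_2)$.

### 6.1 One transition

**Lemma 8.** Under the hypotheses of Proposition 7, let $p$ be a positive definite matrix function with $p$ and $p^{-1}$ bounded. Put
$$T=\tfrac12\big(\log p(X)+G(X)+G(X')+\log p(X')\big).$$
Then $\mathbb E\operatorname{tr}e^T\le\pi(\operatorname{tr}p)$.

*Proof.* Define the Hermitian functions
$$u_\tau=e^{\zeta G/2}p^{1/2}e^{\bar\zeta G/2},\qquad u_\tau^\pm=\tfrac12(u_\tau\pm u_{-\tau}).$$
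By (T1) and the symmetry of $\nu$,
$$\operatorname{tr}e^T\le\int\langle u_{-\tau}(X),u_\tau(X')\rangle\,d\nu=\int\big[\langle u_\tau^+(X),u_\tau^+(X')\rangle-\langle u_\tau^-(X),u_\tau^-(X')\rangle\big]\,d\nu.$$

Write $\operatorname{Var}u=\pi(\|u-\pi u\|_2^2)$. Applying (R) in real coordinates gives
$$\mathbb E\langle u_\tau^+(X),u_\tau^+(X')\rangle\le\pi(\|u_\tau^+\|_2^2)-\gamma\operatorname{Var}u_\tau^+.$$
By Cauchy–Schwarz, $-\mathbb E\langle u_\tau^-(X),u_\tau^-(X')\rangle\le\pi(\|u_\tau^-\|_2^2)$. Each $u_\tau$ is unitarily conjugate to $u_0$, so $\|u_\tau^+\|_2^2+\|u_\tau^-\|_2^2=\|u_0\|_2^2$.

Put $U=\int u_\tau^+\,d\nu$ and $M=\pi(U)$. Convexity of the variance now gives
$$\mathbb E\operatorname{tr}e^T\le\pi\big(\|u_0\|_2^2-\gamma\|U-M\|_2^2\big).$$
Since $M$ is deterministic and $\pi(\phi(G))\preceq0$, it suffices to prove the pointwise inequality
$$\|u_0\|_2^2-\operatorname{tr}p-\gamma\|U-M\|_2^2\le\operatorname{tr}\big(M^2\phi(G)\big).\tag{13}$$

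Fix a state and work in an eigenbasis of $G$, with eigenvalues $x_k$. For an entry $(k,l)$ put
$$s=\frac{x_k+x_l}2,\qquad r=\frac{|x_k-x_l|}2,\qquad e^m=\frac{e^{x_k}+e^{x_l}}2=e^s\cosh r,\qquad\kappa=\Big(\frac{\sinh(r/2)}{r/2}\Big)^2,$$
with $\kappa=1$ if $r=0$. We have $(u_0)_{kl}=e^{s/2}(p^{1/2})_{kl}$. The characteristic function of $\nu$ gives $U_{kl}=\kappa^{-1/2}(u_0)_{kl}$. So this entry contributes
$$(1-e^{-s})\kappa\,|U_{kl}|^2-\gamma|U_{kl}-M_{kl}|^2$$
to the left side of (13).

We claim that $(1-e^{-s})\kappa\le1-e^{-m}$, or equivalently
$$(e^s-1)(\kappa-1)\le1-\frac1{\cosh r}.$$
This is trivial when $r=0$, which covers $d=1$. Otherwise $e^{s+r}\le7$, so
$$e^s-1\le7e^{-r}-1\le6e^{-r}\le\frac6{\cosh r}.$$
The claim then follows from
$$0\le6(\kappa-1)=\sum_{j\ge1}\frac{12\,r^{2j}}{(2j+2)!}\le\sum_{j\ge1}\frac{r^{2j}}{(2j)!}=\cosh r-1.$$

Put $b=1-e^{-m}$. Then $b<\gamma$, because $m<z_\lambda$. Completing the square in $U_{kl}$ and using the convexity of $\phi\circ\log$, we get
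$$b|U_{kl}|^2-\gamma|U_{kl}-M_{kl}|^2\le\frac{\gamma b}{\gamma-b}|M_{kl}|^2=\phi(m)|M_{kl}|^2\le\frac{\phi(x_k)+\phi(x_l)}2|M_{kl}|^2.$$
Summing over $k,l$ proves (13). ∎

### 6.2 Proof of Proposition 7

By (7), $\pi(\operatorname{tr}e^G)\le d$. This settles $n=1$, so let $n\ge2$.

For a random positive definite matrix $A$, write $\mathcal E(A)=\mathbb E\operatorname{tr}A\log A$. If $\mathbb E\operatorname{tr}A=1$ and $T$ is a bounded random Hermitian matrix, Klein's inequality with $B=e^T/\mathbb E\operatorname{tr}e^T$ gives
$$\mathbb E\operatorname{tr}AT-\mathcal E(A)\le\log\mathbb E\operatorname{tr}e^T.\tag{14}$$

Let $Z=\mathbb E\operatorname{tr}\exp\sum_jG(X_j)$ and $\rho=Z^{-1}\exp\sum_jG(X_j)$. Let $\rho_j$, $\rho_{j,j+1}$ and $\rho_{\le j}$ be the conditional expectations of $\rho$ given $X_j$, $(X_j,X_{j+1})$ and $(X_1,\dots,X_j)$. All these matrices and their inverses are bounded. By definition,
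$$\log Z=\sum_j\mathbb E\operatorname{tr}\rho_jG(X_j)-\mathcal E(\rho).\tag{15}$$

**Step 1: reduction to consecutive pairs.** The Markov property gives $\mathbb E[\rho_{\le j}\mid X_j,X_{j+1}]=\rho_j$. By (T3) and conditional Jensen,
$$\mathcal E(\rho_{\le j+1})-\mathcal E(\rho_{\le j})=\mathbb ED(\rho_{\le j+1}\|\rho_{\le j})\ge\mathbb ED(\rho_{j,j+1}\|\rho_j)=\mathcal E(\rho_{j,j+1})-\mathcal E(\rho_j).$$
Summing over $j$ and rearranging,
$$\mathcal E(\rho)\ge\frac{\mathcal E(\rho_1)+\mathcal E(\rho_n)}2+\frac12\sum_{j<n}\mathbb E\big[D(\rho_{j,j+1}\|\rho_j)+D(\rho_{j,j+1}\|\rho_{j+1})\big].\tag{16}$$

**Step 2: averaging over time.** By stationarity, we may regard every $\rho_j$ as a function of one state with law $\pi$, and every $\rho_{j,j+1}$ as a function of $(X,X')$. Define
$$\bar\rho=\frac1{n-1}\sum_{j<n}\rho_{j,j+1},\qquad a=\frac1{n-1}\sum_{j<n}\rho_j,\qquad b=\frac1{n-1}\sum_{j>1}\rho_j,$$
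and put $p=(a+b)/2$ and $q=(\rho_1+\rho_n)/2$. Then
$$\mathbb E[\bar\rho\mid X]=a(X),\qquad\mathbb E[\bar\rho\mid X']=b(X'),\qquad\sum_j\rho_j=(n-1)p+q.$$

Consider the functional
$$J(A,B)=\tfrac12\mathcal E(A)+\tfrac12\mathcal E(B)-\mathcal E\big(\tfrac{A+B}2\big)=\tfrac12\mathbb E\big[D\big(A\|\tfrac{A+B}2\big)+D\big(B\|\tfrac{A+B}2\big)\big].$$
Applying joint convexity to the sum in (16) gives
$$\mathcal E(\rho)\ge\mathcal E(q)+J(\rho_1,\rho_n)+(n-1)\big[\mathcal E(\bar\rho)-\mathcal E(p)-J(a,b)\big].$$
Now $J$ is jointly convex and vanishes on the diagonal. The pair $(a,b)$ is the average of $(\rho_1,\rho_n)$ and the $n-2$ pairs $(\rho_j,\rho_j)$ with $1<j<n$. Hence $(n-1)J(a,b)\le J(\rho_1,\rho_n)$. Substituting in (15),
$$\log Z\le(n-1)\big[\pi(\operatorname{tr}pG)+\mathcal E(p)-\mathcal E(\bar\rho)\big]+\big[\pi(\operatorname{tr}qG)-\mathcal E(q)\big].$$

**Step 3: conclusion.** Each of $\bar\rho,p,q$ has expected trace one. With $T$ as in Lemma 8, the first bracket equals $\mathbb E\operatorname{tr}\bar\rho T-\mathcal E(\bar\rho)$. It is nonpositive by (14) and that lemma. By (14), the second bracket is at most $\log\pi(\operatorname{tr}e^G)\le\log d$. ∎

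### 6.3 The scalar comparison inequality

The next statement is [6, Lemma 2] without reversibility.

**Corollary 9.** Assume (R), and let $\Pi u=\pi(u)$. For bounded real $f$,
$$\mathbb Ee^{\sum_jf(X_j)}\le\big\|e^{f/2}(\lambda I+\gamma\Pi)e^{f/2}\big\|_{L^2(\pi)\to L^2(\pi)}^n.$$

*Proof.* Let $e^\ell$ exceed the norm, and put $G=f-\ell$. The norm is at least $\lambda\operatorname{ess\,sup}e^f$, so $\operatorname{ess\,sup}G<z_\lambda$. Moreover,
$$\lambda\pi(u^2)+\gamma\pi(u)^2\le\pi(u^2e^{-G})\quad\text{for all real }u\in L^2(\pi).$$
Taking $u=(e^{-G}-\lambda)^{-1}$ gives $\gamma\pi(u)\le1$. By (7), this says $\pi(\phi(G))\le0$. Apply Proposition 7 and let $e^\ell$ decrease to the norm. ∎

For $f$ with values in $[a,b]$, this norm is at most $\exp(\pi(f)+\alpha(b-a)^2/8)$ [3, 7]. Applying this to $\theta f$ gives, under (R) alone,
$$\mathbb P\Big(\sum_j\big(f(X_j)-\pi(f)\big)\ge t\Big)\le\exp\Big(-\frac{2t^2}{\alpha n(b-a)^2}\Big).$$
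This answers the first question in [7, §4].

## 7. The extremal chain

**Proof of Theorem 4.**

*Part 1.* On the two states put $u(x)=\gamma/(e^{\Lambda-\theta x}-\lambda)>0$. By (5) and (7), $\mathbb Eu(\xi)=1$. The transition operator $P$ of the two-state chain therefore satisfies
$$e^{\theta x}Pu(x)=e^{\theta x}(\lambda u(x)+\gamma)=e^\Lambda u(x).$$
Since $u$ lies between two positive constants, iteration gives $n^{-1}\log\mathbb Ee^{\theta S}\to\Lambda$.

*Part 2.* The chain satisfies (A), so (3) and Part 1 give
$$0\le\Lambda_\sigma(\theta)\le\sigma^2\psi(\theta c)/c^2\qquad(0\le\theta c<z_\lambda).\tag{17}$$
In particular $\Lambda\to0$ as $\sigma\to0$. On the other hand, (5) and $\psi\ge0$ give
$$\Lambda=\mathbb E\psi(\theta\xi-\Lambda)\ge\frac{\sigma^2}{c^2+\sigma^2}\,\psi(\theta c-\Lambda).\tag{18}$$
The limit follows.

*Part 3.* Scale so that $c=1$. Fix $u>0$ and take $\sigma\le1$ with $\sigma^2u<1$. All transitions of the chain have positive probability, so the large deviation theorem for finite chains [2, Theorem 3.1.2] gives
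$$\lim_{n\to\infty}-\frac1{n\sigma^2}\log\mathbb P(S\ge n\sigma^2u)=\sup_{\theta\ge0}\big(\theta u-\Lambda_\sigma(\theta)/\sigma^2\big).$$
The functions being maximized are concave. By Part 2, as $\sigma\to0$ they converge on $(0,z_\lambda)$ to $\theta u-\psi(\theta)$, pointwise and hence locally uniformly. The limit is strictly concave with an interior maximizer, so the suprema converge to $h(u)$.

The assumed tail bound therefore forces $h(u)\ge u^2/(2(a+bu))$ for all $u>0$. Comparing with (12) as $u\to0$ gives $a\ge\alpha$, and $b\ge\beta$ when $a=\alpha$. ∎

**Proof of Theorem 3.** We use Bennett's quadratic interpolation [1]. Let $k(x)=\phi(\theta x-\Lambda)$ for $x\le c$. Let $q$ be the polynomial of degree at most two that agrees with $k$ at $c$, and agrees with $k$ to first order at $-\sigma^2/c$.

The interpolation remainder is
$$k(x)-q(x)=\tfrac16k'''(y)(x+\sigma^2/c)^2(x-c)$$
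for some $y\le c$. Hence $k\le q$ on $(-\infty,c]$. The coefficient of $x^2$ in $q$ is nonnegative because $k$ is convex. So $G=\theta F-\Lambda I$ satisfies
$$\pi(\phi(G))\preceq\pi(q(F))\preceq\mathbb Eq(\xi)\,I=\mathbb Ek(\xi)\,I=0.$$
Also $G\preceq zI$ with $z=\theta c-\Lambda<z_\lambda$.

Under (A), inequality (6) follows from Theorem 1 with $H=0$ and $\Psi_j=0$. Under (R), it follows from Proposition 7 provided that $d=1$ or $z\le\log7$. The condition $z\le\log7$ holds if $\lambda\ge1/7$. It also holds if $\theta c\le\log7$, since $\Lambda\ge0$ by (18).

Finally, (6) and (17) give the tail bounds as in Section 5, with $v=n\sigma^2$. By (10), the optimizing $\theta$ satisfies $e^{\theta c}\le1+ct/v$. So $\theta c\le\log7$ whenever $t\le6v/c$, which covers the remaining case. ∎
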